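\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BH}{\mathcal{B(H)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Transitive algebras containing the Bergman shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

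\begin{abstract}
Arveson proved in 1967 that a transitive algebra containing the unilateral shift is weakly dense. In this paper we show that the corresponding statement for the Bergman shift is false. The Bergman shift shares two features with the random weighted shifts of Cheng, Fang and Zhu: blocks of weights recur arbitrarily far out, and each orbit is small compared with the norms of the powers.

We show that these features force an exact form of infinite multiplicity, even for cyclic operators (Section \ref{S:mult}). This lets us transplant the recent counterexample to the transitive algebra problem so that it contains the given operator (Section \ref{S:trans}). We determine which normaloid weighted shifts, and which stationary random weighted shifts, satisfy Arveson's theorem (Section \ref{S:shifts}). We show that the theorem also fails on the Hardy spaces of the ball and the polydisk in every dimension greater than one (Section \ref{S:several}).
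\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper settles the transitive algebra problem for the Bergman shift. An algebra of operators on a Hilbert space $\cH$ is \emph{transitive} if it has no nontrivial closed invariant subspace. Kadison asked whether $\BH$ is the only weakly closed transitive algebra. Arveson \cite{Arv} proved that this is so among algebras containing the unilateral shift $S$. Accordingly, an operator or a set of operators is said to have the \emph{transitive algebra property} if $\BH$ is the only weakly closed transitive algebra containing it. Richter \cite{Ric} established the property for the Dirichlet shift. The third classical shift, multiplication by $z$ on the Bergman space $L^2_a(\bD)$, has remained undecided; see \cite{APRS}.

Kadison's question was recently answered in the negative. There is a non-scalar bounded operator whose commutant is transitive \cite{OAI}; see also \cite{MT}. This does not by itself decide the Bergman case. A non-scalar bounded operator commuting with the Bergman shift is a multiplication $M_\varphi$, and the closure of the range of $M_\varphi-\varphi(0)$ is a nontrivial hyperinvariant subspace. Hence no counterexample of that form contains the Bergman shift. Our main result is the following.

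\begin{thm}\label{T:main}
There is a weakly closed transitive algebra $\cA\ne\mathcal B(L^2_a(\bD))$ which contains the Bergman shift. Moreover, there is a closed, densely defined, non-scalar operator on $L^2_a(\bD)$ whose bounded commutant is transitive and contains the Bergman shift.
\end{thm}

Our criterion for weighted shifts (Lemma \ref{L:shift}) draws on the random model of Cheng, Fang and Zhu \cite{CFZ}. There $Te_n=X_ne_{n+1}$, where the $X_n$ are nonnegative, non-constant, i.i.d.\ random variables with essential supremum $R<\infty$. Two facts run through their paper. First, every admissible finite block of weights recurs, approximately, infinitely often. Second, a typical product of $n$ weights is much smaller than $R^n$. In particular, almost surely,
\begin{equation}\label{E:gap}
\|T^n\|_e=R^n\quad\text{for all } n,\qquad \|T^ne_p\|=o(R^n)\quad\text{for all } p.
\end{equation}
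When $0$ is in the essential range of the weights, they use recurrence and a back-and-forth argument to show that $T$ is approximately unitarily equivalent to an operator of infinite multiplicity \cite[Section 4]{CFZ}.

By \cite{OAI}, operators of infinite multiplicity do lie in proper transitive algebras. Approximate equivalence, however, does not respect weakly closed algebras, and an injective shift is cyclic. We therefore give up unitarity in exchange for exactness. Recurrence supplies distant copies of any finite piece of the operator, and the gap in (\ref{E:gap}) makes the interference between copies small enough to be removed. The Bergman shift satisfies (\ref{E:gap}) too, with $R=1$.

We now describe the contents section by section.

Section \ref{S:mult} contains the main construction. We define the notion of a \emph{repetitive} algebra $\cS$. For such an algebra we find bounded operators $V_i,W_i:\ell^2\to\cH$ with
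\begin{equation}\label{E:mult}
W_j^*\,\cS\, V_i\subset\bC I\quad\text{for all } i,j,\qquad \bigvee_i\ran V_i=\bigvee_j\ran W_j=\cH
\end{equation}
(Theorem \ref{T:mult}).

Section \ref{S:trans} uses (\ref{E:mult}) to turn any proper transitive algebra on $\ell^2$ into one on $\cH$ containing $\cS$ (Theorem \ref{T:trans}). In particular, no operator of class $\mathbb A_{\aleph_0}$ has the transitive algebra property. The existence of some proper transitive algebra is quoted from \cite{OAI} and is not reproved here.

Section \ref{S:shifts} treats weighted shifts and proves Theorem \ref{T:main}. In several natural classes the known positive results turn out to be the only ones (Theorems \ref{T:shifts} and \ref{T:random}).

\begin{thm}
Let $T$ be a unilateral weighted shift with positive weights.
\begin{enumerate}
\item[(i)] If the spectral radius of $T$ equals $\|T\|$, for instance if $T$ is hyponormal, then $T$ has the transitive algebra property if and only if it is similar to a multiple of $S$.
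\item[(ii)] The same equivalence holds almost surely if the weights form a bounded, stationary, ergodic sequence.
\item[(iii)] Multiplication by $z$ on the space $\D_\alpha$, normed by $\|f\|^2=\sum(n+1)^\alpha|\hat f(n)|^2$, has the property if and only if $\alpha\ge0$.
\end{enumerate}
\end{thm}

Section \ref{S:several} passes to several variables, where even the Hardy space behaves like the Bergman space (Theorem \ref{T:several}).

\begin{thm}
The multiplier algebra of the space on the unit ball $\bB_d$ with kernel $(1-\la z,w\ra)^{-s}$, $s>0$, has the transitive algebra property if and only if $s\le1$. For $d\ge2$ the property fails for the multiplier algebras of both $H^2(\bB_d)$ and $H^2(\bD^d)$.
\end{thm}

As for methods, the approximate factorization in Lemma \ref{L:factor} and the correction in Lemma \ref{L:correct} are adapted from the technique of S. Brown \cite{Bro}, as developed by Apostol, Bercovici, Foia\c{s} and Pearcy \cite{ABFP,BFP}. Their theory solves infinite systems of equations like the first half of (\ref{E:mult}), and so finds infinite multiplicity on a semi-invariant subspace. The new point is that the solutions can be made to span the whole space on both sides (Lemma \ref{L:rows}). This is what transitivity requires.

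\textbf{Literature review.} The early history is in \cite[Chapter 8]{RR}. The transitive algebra property holds for unilateral shifts of finite multiplicity (Nordgren \cite{Nor}), for abelian strictly cyclic algebras (Lambert \cite{Lam}), for nonzero compact operators (Lomonosov \cite{Lom}), and for multiplier algebras of complete Nevanlinna--Pick kernels (Cheng--Guo--Wang \cite{CGW}). Bercovici, Douglas, Foia\c{s} and Pearcy \cite{BDFP} studied the closability property behind Arveson's proof.

The work closest to Theorem \ref{T:main} is that of Aleman, Perfekt, Richter and Sundberg \cite{APRS}. They constructed invariant graph subspaces for the Bergman shift whose associated algebras have no nontrivial invariant subspace defined by linear relations among the graph transformations. Whether such an algebra can be transitive was left open. Widely separated blocks of coefficients were used by Borichev \cite{Bor} and Abakumov--Borichev \cite{AB} to build invariant subspaces of large index. Factorization of functionals on the Hardy space of the polydisk goes back to Bercovici and Westwood \cite{BW}. As far as we know, no injective unilateral weighted shift was previously known to lack the transitive algebra property.

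\section{Notations and assumptions}\label{S:notation}

Throughout, $\cH$ is a complex, separable, infinite-dimensional Hilbert space, and $\{h_k\}_{k\ge1}$ is the standard basis of $\ell^2$. We write $\bigvee$ for closed linear span and $\|\cdot\|_e$ for the essential norm. Algebras of operators contain the identity but need not be closed. A \emph{proper transitive algebra} is a transitive algebra which is closed in the weak operator topology and differs from $\BH$. The transitive algebra property is unchanged by similarity and by multiplication by a nonzero scalar.

The \emph{bounded commutant} of a closed operator $X$ consists of those $Z\in\BH$ for which $Z\oplus Z$ leaves the graph of $X$ invariant. It is a weakly closed algebra.

We quote two results. The second is needed only for the positive halves of our classifications.

\begin{thm}[\cite{OAI}; see also \cite{MT}]\label{T:OAI}
There is a non-scalar $G\in\mathcal B(\ell^2)$ whose commutant $\{G\}'$ is transitive. In particular, $\{G\}'$ is a proper transitive algebra.
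\end{thm}

\begin{thm}\label{T:positive}
The following have the transitive algebra property:
\begin{enumerate}
\item[(i)] the unilateral shift $S$ \cite{Arv};
\item[(ii)] the multiplier algebra of a Hilbert space of analytic functions on $\bB_d$ with a complete Nevanlinna--Pick kernel \cite{CGW}.
\end{enumerate}
\end{thm}

\section{Infinite multiplicity}\label{S:mult}

Let $\cS\subset\BH$ be an algebra. For $x,y\in\cH$, let $[x\otimes y]$ be the functional $A\mapsto\la Ax,y\ra$ on $\cS$. Let $\cE$ be a set of linear functionals on $\cS$ such that
$$c(A):=\sup_{\lambda\in\cE}|\lambda(A)|<\infty\qquad\text{for each } A\in\cS.$$
On the linear span $Q$ of $\cE$, put
$$\|L\|=\inf\Big\{\sum_\nu|c_\nu|:\ L=\sum_\nu c_\nu\lambda_\nu\ \text{(a finite sum)},\ \lambda_\nu\in\cE\Big\}.$$
This is a norm, because
\begin{equation}\label{E:eval}
|L(A)|\le c(A)\|L\|.
\end{equation}

Let $\cF$ be a dense linear subspace of $\cH$ such that $[x\otimes y]\in Q$ for all $x,y\in\cF$. A bounded sequence $(x^n)$ in $\cF$ is \emph{left null} if $\|[x^n\otimes w]\|\to0$ for every $w\in\cF$. It is \emph{right null} if $\|[w\otimes x^n]\|\to0$ for every $w\in\cF$. Sequences of either kind form a vector space, and they tend weakly to zero by (\ref{E:eval}) with $A=I$.

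We call $\cS$ \emph{repetitive} if $\cE$ and $\cF$ as above can be chosen so that the following holds.
\begin{itemize}
\item[(R)] For each $\lambda\in\cE$ there are a left null sequence $(x^n)$ and a right null sequence $(y^n)$, both in the closed unit ball, with $\|[x^n\otimes y^n]-\lambda\|\to0$.
\end{itemize}
The goal of this section is the following theorem.

\begin{thm}\label{T:mult}
Let $\cS\subset\BH$ be a repetitive algebra. Then there are bounded operators $V_i,W_i:\ell^2\to\cH$, $i\ge1$, such that
\begin{enumerate}
\item[(i)] $W_j^*AV_i\in\bC I$ for all $A\in\cS$ and $i,j\ge1$;
\item[(ii)] $\bigvee_i\ran V_i=\bigvee_j\ran W_j=\cH$.
\end{enumerate}
\end{thm}

For the rest of the section $\cS$, $\cE$ and $\cF$ are fixed. Limits of functionals are taken in the norm of $Q$.

\subsection{Approximate factorization}

\begin{lem}\label{L:factor}
Let $(L_{st})$ be a finite matrix with entries in $Q$, and let $a_{st},b_{st}>0$ satisfy $\|L_{st}\|<a_{st}b_{st}$. Then there are left null sequences $(u_s^n)_n$ and right null sequences $(v_t^n)_n$ such that, for all $s$ and $t$,
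$$[u_s^n\otimes v_t^n]\to L_{st},\qquad \|u_s^n\|\le\sum_ta_{st},\qquad\|v_t^n\|\le\sum_sb_{st}.$$
In particular, for any finite matrix, either all the $u_s^n$ or all the $v_t^n$ may be required to have norm at most a given $\eps>0$.
\end{lem}

\begin{proof}
Write $L_{st}=\sum_{\nu\in J_{st}}c_\nu\lambda_\nu$, where the finite index sets $J_{st}$ are disjoint, $\lambda_\nu\in\cE$, $c_\nu\ne0$, and $\sum_{\nu\in J_{st}}|c_\nu|<a_{st}b_{st}$. For each $\nu$ take sequences $(x_\nu^n)$ and $(y_\nu^n)$ from (R) for $\lambda_\nu$.

Order the indices $\nu$, and pass to a subsequence of the pair $(x_\nu^n,y_\nu^n)$ for one index after another. At the turn of $\nu$, choose the $n$th term so far out that, for every earlier index $\mu$, the four numbers
$$\|[x_\nu^n\otimes y_\mu^n]\|,\quad\|[x_\mu^n\otimes y_\nu^n]\|,\quad|\la x_\nu^n,x_\mu^n\ra|,\quad|\la y_\nu^n,y_\mu^n\ra|$$
are less than $1/n$. This is possible because $x_\mu^n$ and $y_\mu^n$ are by then fixed vectors of $\cF$. Set
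$$u_{st}^n=\sqrt{\frac{a_{st}}{b_{st}}}\sum_{\nu\in J_{st}}\frac{c_\nu}{|c_\nu|^{1/2}}\,x_\nu^n,\qquad
v_{st}^n=\sqrt{\frac{b_{st}}{a_{st}}}\sum_{\nu\in J_{st}}|c_\nu|^{1/2}y_\nu^n.$$
Then $\limsup_n\|u_{st}^n\|<a_{st}$ and $\limsup_n\|v_{st}^n\|<b_{st}$. Moreover, $[u_{st}^n\otimes v_{s't'}^n]$ tends to $L_{st}$ if $(s,t)=(s',t')$, and to $0$ otherwise. Put $u_s^n=\sum_tu_{st}^n$ and $v_t^n=\sum_sv_{st}^n$, and discard finitely many $n$.

For the last assertion, take the $a_{st}$ small and the $b_{st}$ large, or the reverse.
\end{proof}

\subsection{Finite arrays}

An \emph{array} with $d$ rows and $m$ columns consists of vectors and functionals
$$x_{ik},\,y_{ik}\in\cF,\qquad L_{ij}\in Q\qquad(1\le i,j\le d,\ 1\le k\le m).$$
We regard it as an approximate solution of the equations $[x_{ik}\otimes y_{jl}]=\delta_{kl}L_{ij}$. Its \emph{defect} is
$$\sum_{i,j,k,l}\big\|\delta_{kl}L_{ij}-[x_{ik}\otimes y_{jl}]\big\|^{1/2}.$$
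The $i$th row defines operators $V_i,W_i:\bC^m\to\cH$ by $V_ih_k=x_{ik}$ and $W_ih_k=y_{ik}$. Put
$$\ell_{ij}=1+\|L_{ij}\|,\qquad C_i=1+2^i\sum_{j\le i}(\ell_{ij}+\ell_{ji}),\qquad\kappa_i=\max\{\|V_i\|,\|W_i\|,C_i\}.$$

An \emph{$\eps$-extension} of an array is an array with at least as many rows and columns, in which the old functionals are unchanged and each old vector has moved by at most $\eps$. The numbers $C_i$ of the old rows are then unchanged. If the number $m$ of columns stays the same, each old $\kappa_i$ increases by at most $\sqrt m\,\eps$.

The next lemma is the heart of the construction. A given vector $g$ usually interacts with all the columns, so it cannot serve as a single entry. We split it into $m$ pieces, each of which interacts with only one column. The pieces may be very long. This does no harm, since they are placed in new rows.

\begin{lem}\label{L:rows}
Let $g\in\cF$. An array with $d$ rows, $m$ columns and defect less than $\eps$ has an $\eps$-extension with $d+m$ rows, $m$ columns and defect less than $\eps$, in which
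$$g=\sum_{p=1}^m x_{d+p,\,p}.$$
The same statement holds with $g=\sum_{p=1}^m y_{d+p,\,p}$ instead.
\end{lem}

\begin{proof}
For $p\le m$ and $j\le d$, define $L_{d+p,j}=[g\otimes y_{jp}]$. By Lemma \ref{L:factor} there are left null sequences $(u_{pk}^n)$ and right null sequences $(v_{jl}^n)$, indexed by $p,k,l\le m$ and $j\le d$, with
$$\|v_{jl}^n\|\le\eps,\qquad[u_{pk}^n\otimes v_{jl}^n]\to\delta_{kl}L_{d+p,j}.$$
Set $y_{jl}^n=y_{jl}+v_{jl}^n$. By the definition of left and right null sequences,
\begin{equation}\label{E:rows}
[u_{pk}^n\otimes y_{jl}^n]\to\delta_{kl}L_{d+p,j},\qquad[w\otimes y_{jl}^n]\to[w\otimes y_{jl}]\quad(w\in\cF).
\end{equation}
Let $z^n=g-\sum_{p=1}^mu_{pp}^n$. For all $j\le d$ and $l\le m$, (\ref{E:rows}) gives
\begin{equation}\label{E:z}
[z^n\otimes y_{jl}^n]\to[g\otimes y_{jl}]-\sum_{p=1}^m\delta_{pl}L_{d+p,j}=0.
\end{equation}

Now form a new array. Keep the old vectors $x_{ik}$, and replace $y_{jl}$ by $y_{jl}^n$. In the new rows put
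$$x_{d+1,1}=u_{11}^n+z^n,\qquad x_{d+p,k}=u_{pk}^n\quad\text{for }(p,k)\ne(1,1),\qquad y_{d+p,k}=0,$$
and let $L_{i,d+p}=0$ for all $i\le d+m$. Then $\sum_px_{d+p,p}=g$.

The equations involving a new vector $y_{d+p,l}$ hold exactly. By (\ref{E:rows}) and (\ref{E:z}), the errors in the other new equations tend to zero, and the errors in the old equations tend to their former values. So the new defect tends to the old one, and a large $n$ gives the required extension.

For the second statement, define $L_{i,d+p}=[x_{ip}\otimes g]$ for $i\le d$. Choose left null $(u_{ik}^n)$ and right null $(v_{pl}^n)$ with $\|u_{ik}^n\|\le\eps$ and $[u_{ik}^n\otimes v_{pl}^n]\to\delta_{kl}L_{i,d+p}$. Then $z^n=g-\sum_pv_{pp}^n$ satisfies $[(x_{ik}+u_{ik}^n)\otimes z^n]\to0$, and we finish as above with $x$ and $y$ interchanged.
\end{proof}

\begin{lem}\label{L:correct}
An array with defect less than $\eps$ has an $\eps$-extension of the same size with defect less than $\eps/2$.
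\end{lem}

\begin{proof}
For $s=(i,k)$ and $t=(j,l)$, let $E_{st}=\delta_{kl}L_{ij}-[x_s\otimes y_t]$. Choose $a_{st}=b_{st}>\|E_{st}\|^{1/2}$ with $\sum_{s,t}a_{st}<\eps$, and apply Lemma \ref{L:factor} to $(E_{st})$. The resulting vectors have norm less than $\eps$, and
$$[(x_s+u_s^n)\otimes(y_t+v_t^n)]\to[x_s\otimes y_t]+E_{st}=\delta_{kl}L_{ij}.$$
Take $n$ large.
\end{proof}

\begin{lem}\label{L:column}
An array with defect less than $\eps$ has a $0$-extension with the same number of rows, one more column, and defect less than $\eps$, in which each $\kappa_i$ has increased by at most $\eps$.
\end{lem}

\begin{proof}
Apply Lemma \ref{L:factor} to $(L_{ij})$ with
$$(a_{ij},b_{ij})=\begin{cases}(2^i\ell_{ij},\,2^{-i}),&i\ge j,\\(2^{-j},\,2^j\ell_{ij}),&i<j.\end{cases}$$
Here $a_{ij}b_{ij}=\ell_{ij}>\|L_{ij}\|$, $\sum_ja_{ij}\le C_i$ and $\sum_ib_{ij}\le C_j$. Hence $\|u_i^n\|\le C_i$ and $\|v_j^n\|\le C_j$. Add the column $x_{i,m+1}=u_i^n$, $y_{j,m+1}=v_j^n$. For $k,l\le m$ we have
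$$[u_i^n\otimes v_j^n]\to L_{ij},\qquad[u_i^n\otimes y_{jl}]\to0,\qquad[x_{ik}\otimes v_j^n]\to0.$$
So the new defect tends to the old one.

Let $V_i'$ be the new row operator. The matrix $V_i'^*V_i'$ has diagonal blocks $V_i^*V_i$ and $\|u_i^n\|^2$. Its off-diagonal block $V_i^*u_i^n\in\bC^m$ tends to zero, since $u_i^n\to0$ weakly. Thus
$$\limsup_n\|V_i'\|\le\max\{\|V_i\|,C_i\}\le\kappa_i.$$
The same holds for $W_i$. Take $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mult}]
Choose a sequence $(g_m)$ in $\cF$ which is dense in $\cH$. We construct arrays $\mathfrak A_m$, $m\ge1$, with $m$ columns and defect less than $2^{-m}$. Let $\mathfrak A_1$ have one row, with all data equal to zero. Given $\mathfrak A_m$, apply in turn
\begin{itemize}
\item[(a)] the first statement of Lemma \ref{L:rows}, with $g=g_m$ and $\eps=2^{-m}$;
\item[(b)] the second statement of Lemma \ref{L:rows}, with the same $g$ and $\eps$;
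\item[(c)] Lemma \ref{L:correct}, with $\eps=2^{-m}$;
\item[(d)] Lemma \ref{L:column}, with $\eps=2^{-m-1}$.
\end{itemize}
Call the result $\mathfrak A_{m+1}$. During this stage each vector moves by at most $3\cdot2^{-m}$. For each row $i$ of $\mathfrak A_m$, the number $\kappa_i$ increases by at most $(3\sqrt m+1)2^{-m}$.

The numbers of rows and columns tend to infinity, and both bounds are summable in $m$. So every entry converges in norm, and from now on $x_{ik},y_{ik}\in\cH$ denote the limits. For fixed $i$, the numbers $\kappa_i$ are bounded along the construction by some $K_i<\infty$. Passing to the limit, for every finitely supported scalar sequence $(c_k)$ we get
$$\Big\|\sum_kc_kx_{ik}\Big\|\le K_i\Big(\sum_k|c_k|^2\Big)^{1/2},$$
and likewise for the $y_{ik}$. Hence $V_ih_k=x_{ik}$ and $W_ih_k=y_{ik}$ define bounded operators on $\ell^2$.

Each $L_{ij}$ is fixed once it has been defined, and the defects tend to zero. By (\ref{E:eval}),
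$$\la Ax_{ik},y_{jl}\ra=\delta_{kl}L_{ij}(A),\qquad A\in\cS.$$
That is, $W_j^*AV_i=L_{ij}(A)I$, which proves (i).

After step (a) of stage $m$, the vector $g_m$ is a sum of $m$ entries. Each of them subsequently moves by at most $\sum_{q\ge m}3\cdot2^{-q}=6\cdot2^{-m}$. Therefore
$$\operatorname{dist}\Big(g_m,\bigvee_i\ran V_i\Big)\le6m\,2^{-m}\to0.$$
Every vector of $\cH$ is the limit of a subsequence of $(g_m)$, so $\bigvee_i\ran V_i=\cH$. Step (b) gives the same conclusion for the $W_j$.
\end{proof}

\section{Transitive algebras}\label{S:trans}

This section converts Theorem \ref{T:mult} into a statement about algebras.

\begin{thm}\label{T:trans}
Let $\cS\subset\BH$ be a repetitive algebra. Then
\begin{enumerate}
\item[(i)] $\cS$ is contained in a proper transitive algebra;
\item[(ii)] there is a closed, densely defined, non-scalar operator on $\cH$ whose bounded commutant is transitive and contains $\cS$.
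\end{enumerate}
\end{thm}

Fix $V_i,W_i$ as in Theorem \ref{T:mult}. For an algebra $\cA_0$ on $\ell^2$, let $\widetilde{\cA}_0$ be the weakly closed linear span of $\cS$ and the operators
\begin{equation}\label{E:gen}
AV_iCW_j^*B,\qquad A,B\in\cS,\quad C\in\cA_0,\quad i,j\ge1.
\end{equation}

\begin{lem}\label{L:transfer}
If $\cA_0$ is a proper transitive algebra on $\ell^2$, then $\widetilde{\cA}_0$ is a proper transitive algebra on $\cH$.
\end{lem}

\begin{proof}
For $B,A'\in\cS$ we have $W_j^*BA'V_k=cI$ for some scalar $c$. Hence
$$(AV_iCW_j^*B)(A'V_kC'W_l^*B')=c\,AV_iCC'W_l^*B'.$$
So the linear span of $\cS$ and the operators (\ref{E:gen}) is an algebra, and so is its weak closure.

Let $\cM$ be a closed invariant subspace of $\widetilde{\cA}_0$ containing a vector $f\ne0$. By Theorem \ref{T:mult} (ii), $W_j^*f\ne0$ for some $j$. Then $\cA_0W_j^*f$ is dense in $\ell^2$. Since $V_i\cA_0W_j^*f\subset\cM$, we obtain $\ran V_i\subset\cM$ for every $i$. Thus $\cM=\cH$, and $\widetilde{\cA}_0$ is transitive.

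Fix $k,l$ with $V_k\ne0$ and $W_l\ne0$. If $Z\in\cS$, or if $Z$ has the form (\ref{E:gen}), then $W_l^*ZV_k\in\cA_0$ by Theorem \ref{T:mult} (i). Since $\cA_0$ is weakly closed,
$$W_l^*\,\widetilde{\cA}_0\,V_k\subset\cA_0.$$
Suppose that $\widetilde{\cA}_0=\BH$. Then $\cA_0$ contains a rank one operator $\la\cdot,b\ra a$ with $a,b\ne0$. Hence it contains $\la\cdot,D^*b\ra Ca$ for all $C,D\in\cA_0$. Both $\cA_0$ and $\cA_0^*$ are transitive, so $\cA_0$ contains every rank one operator. This forces $\cA_0=\mathcal B(\ell^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trans}]
Let $G$ be as in Theorem \ref{T:OAI}, and let $\cA_0=\{G\}'$. Part (i) follows from Lemma \ref{L:transfer}.

For (ii), consider the closed subspace
$$\cG=\{(f,g)\in\cH\oplus\cH:\ W_j^*Ag=GW_j^*Af\ \text{ for all } j\ge1,\ A\in\cS\}.$$
If $(0,g)\in\cG$, then $W_j^*g=0$ for all $j$, so $g=0$. Thus $\cG$ is the graph of a closed operator $X$. By Theorem \ref{T:mult} (i), $(V_ih,V_iGh)\in\cG$ for all $i$ and all $h\in\ell^2$. So $X$ is densely defined.

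By Theorem \ref{T:mult} (ii), some $W_j^*V_i$ is nonzero. It is a scalar operator, so this $V_i$ is injective. Since $XV_i=V_iG$ and $G$ is not scalar, $X$ is not scalar.

Because $\cS$ is an algebra, $\cG$ is invariant under $B\oplus B$ for $B\in\cS$. Now let $Z=V_iCW_k^*$ with $C\in\{G\}'$, and let $(f,g)\in\cG$. Writing $W_j^*AV_i=cI$, we have
$$W_j^*AZg=c\,CW_k^*g=c\,CGW_k^*f=G\,(c\,CW_k^*f)=GW_j^*AZf.$$
So $(Zf,Zg)\in\cG$. Hence the bounded commutant of $X$ contains the transitive algebra $\widetilde{\cA}_0$.
\end{proof}

Let $\cS$ be a weak*-closed algebra. Property $X_{0,1}$ of \cite{BFP} gives (R) with $\cF=\cH$ and with $\cE$ the unit ball of the predual of $\cS$. The weak*-closed algebra generated by an operator of class $\mathbb A_{\aleph_0}$ has property $X_{0,1}$ \cite[Chapter VI]{BFP}. This yields the next corollary, which is not used later.

\begin{cor}
Every weak*-closed algebra with property $X_{0,1}$ is contained in a proper transitive algebra. In particular, no operator of class $\mathbb A_{\aleph_0}$ has the transitive algebra property.
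\end{cor}

\begin{rmk}
Theorem \ref{T:mult} and Lemma \ref{L:transfer} do not depend on Theorem \ref{T:OAI}. On their own they show that the transitive algebra problem for algebras containing one fixed repetitive algebra is equivalent to the full problem.
\end{rmk}

\section{Weighted shifts}\label{S:shifts}

In this section $\{e_n\}_{n\ge0}$ is an orthonormal basis of $\cH$ and $Te_n=w_ne_{n+1}$, with bounded weights $w_n\ge0$. For $p\le N$ write
$$\beta(p,N)=\|T^{N-p}e_p\|=w_p\cdots w_{N-1},\qquad\beta_N=\beta(0,N).$$
Then $\|T^n\|_e=\limsup_N\beta(N-n,N)$. If $\rho>0$ and $\beta_N/\rho^N$ is bounded above and away from zero, then the diagonal operator with these entries implements a similarity between $T$ and $\rho S$.

\subsection{Deterministic weights}

\begin{thm}\label{T:shifts}
Let $T$ be as above.
\begin{enumerate}
\item[(i)] If no power of $T$ is compact and $\|T^ne_p\|/\|T^n\|_e\to0$ for every $p$, then $T$ does not have the transitive algebra property.
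\item[(ii)] The same conclusion holds if the weights are positive, $w_n\to1$, and $\liminf_N\beta_N=0$.
\item[(iii)] Suppose that the weights are positive and the spectral radius of $T$ equals $\|T\|$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $T$ has the transitive algebra property;
\item[(b)] $\prod_{n\ge0}(w_n/\|T\|)>0$;
\item[(c)] $T$ is similar to a nonzero multiple of $S$.
\end{itemize}
\item[(iv)] $M_z$ on $\D_\alpha$ has the transitive algebra property if and only if $\alpha\ge0$.
\end{enumerate}
\end{thm}

All the negative statements come from one lemma. Its two hypotheses are the deterministic form of the two halves of (\ref{E:gap}).

\begin{lem}\label{L:shift}
Suppose that for each $n\ge0$ there are a number $\gamma_n>0$ and an infinite set $\Lambda_n\subset\{n,n+1,\dots\}$ such that
\begin{itemize}
\item[(a)] $\beta(N-n,N)\ge\gamma_n$ for all $n$ and all $N\in\Lambda_n$;
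\item[(b)] for all $n$ and $p$, $\ \beta(p,N)/\gamma_{N-p}\to0$ as $N\to\infty$ in $\Lambda_n$.
\end{itemize}
Then the algebra $\cS$ of polynomials in $T$ is repetitive.
\end{lem}

\begin{proof}
By (a), the powers of $T$ are nonzero. They are supported on different diagonals, so they form a linear basis of $\cS$. Define functionals $\lambda_n$ on $\cS$ by $\lambda_n(T^k)=\gamma_n\delta_{nk}$, and let $\cE=\{\lambda_n:n\ge0\}$. Only finitely many $\lambda_n$ are nonzero at a given $A\in\cS$, so $c(A)<\infty$.

Let $\cF$ be the linear span of the $e_p$. We have
\begin{equation}\label{E:monomial}
[e_p\otimes e_N]=\begin{cases}\dfrac{\beta(p,N)}{\gamma_{N-p}}\,\lambda_{N-p},&p\le N,\\[2mm]0,&p>N.\end{cases}
\end{equation}
Hence $[x\otimes y]\in Q$ for $x,y\in\cF$.

Fix $n$. For $N\in\Lambda_n$ put
$$x^N=\frac{\gamma_n}{\beta(N-n,N)}\,e_{N-n},\qquad y^N=e_N.$$
These vectors lie in the closed unit ball by (a), and $[x^N\otimes y^N]=\lambda_n$. For fixed $p$, (\ref{E:monomial}) gives $[x^N\otimes e_p]=0$ once $N-n>p$. It also gives $\|[e_p\otimes y^N]\|\le\beta(p,N)/\gamma_{N-p}$, which tends to zero by (b). So (R) holds.
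\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For the Bergman shift, $\beta(p,N)=\sqrt{(p+1)/(N+1)}$. Lemma \ref{L:shift} applies with $\gamma_n=1/2$ and $\Lambda_n=\{N:N\ge2n\}$. Now use Theorem \ref{T:trans}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:shifts}]
For (i) and (ii) it suffices, by Theorem \ref{T:trans}, to verify the hypotheses of Lemma \ref{L:shift}.

(i) Take $\gamma_n=\|T^n\|_e/2$ and $\Lambda_n=\{N\ge n:\beta(N-n,N)\ge\gamma_n\}$.

(ii) Choose an infinite set $\Lambda$ along which $\beta_N\to0$. Along $\Lambda$ we have $\beta(p,N)=\beta_N/\beta_p\to0$ and $\beta(N-n,N)\to1$. Take $\gamma_n=1/2$, and let $\Lambda_n$ be a suitable tail of $\Lambda$.

(iii) We may assume that $\|T\|=1$. If (b) holds, then $\beta_N$ decreases to a positive limit, which gives (c). Theorem \ref{T:positive} (i) shows that (c) implies (a).

Suppose that (b) fails. Then $\|T^ne_p\|=\beta_{p+n}/\beta_p\to0$ for every $p$. On the other hand, $\|T^m\|=1$ for every $m$. So there are arbitrarily long blocks of consecutive weights whose product is arbitrarily close to $1$. All weights are at most $1$, so the last $n$ weights of such a block also have product close to $1$. Hence $\|T^n\|_e=1$ for all $n$, and (a) fails by (i).

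(iv) The weights are $((n+2)/(n+1))^{\alpha/2}$, so (ii) applies when $\alpha<0$. The case $\alpha\ge0$ is known. Indeed, the sequence $(n+1)^{-\alpha}$ is then log-convex, so the kernel of $\D_\alpha$ is a complete Nevanlinna--Pick kernel by Kaluza's lemma \cite[Chapter 7]{AM}. The multiplier algebra is the weakly closed algebra generated by $M_z$ \cite{Shi}, and Theorem \ref{T:positive} (ii) applies.
\end{proof}

\subsection{Random weights}

We return to the model of \cite{CFZ}. For positive weights, independence can be relaxed to ergodicity. In that generality $T$ need not be normaloid, and there need be no exponential gap between the orbits and the norms of the powers.

\begin{thm}\label{T:random}
Let the weights $w_n=X_n$ be uniformly bounded, nonnegative random variables.
\begin{enumerate}
\item[(i)] If the $X_n$ are i.i.d., then
$$\bP(T\text{ has the transitive algebra property})=\begin{cases}1,&X_0\text{ is a nonzero constant},\\0,&\text{otherwise}.\end{cases}$$
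\item[(ii)] Let $X_n=X\circ\sigma^n$, where $X>0$ and $\sigma$ is an invertible, ergodic, measure-preserving transformation. Then either $T$ almost surely lacks the transitive algebra property, or there is $\rho>0$ such that $T$ is almost surely similar to $\rho S$, and so has the property.
\end{enumerate}
\end{thm}

\begin{proof}
(i) If $X_0$ is constant, then $T$ is zero or a nonzero multiple of $S$. These cases are covered by Theorems \ref{T:OAI} and \ref{T:positive} (i).

Otherwise let $R=\|X_0\|_\infty>0$. Apply the Borel--Cantelli lemma to disjoint blocks, as in \cite[Section 4]{CFZ}. Almost surely, for every $n$ and $\eps>0$, infinitely many blocks of $n$ consecutive weights lie in $(R-\eps,R]$. Hence $\|T^n\|_e=R^n$. There is also $R'<R$ such that, almost surely, infinitely many weights are less than $R'$. Hence $\|T^ne_p\|/R^n\to0$ for every $p$. Theorem \ref{T:shifts} (i) now applies.

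(ii) We may assume that $X\le1$. Let $M_N$ be the essential supremum of $\beta_N$. This sequence is positive, nonincreasing and submultiplicative. The event
$$E_n=\{\beta_n\circ\sigma^{-n}\ge M_n/2\}$$
has positive probability. By ergodicity, the set
$$\Lambda_n(\omega)=\{N\ge n:\sigma^N\omega\in E_n\}=\{N\ge n:\beta(N-n,N)\ge M_n/2\}$$
is almost surely infinite. We distinguish two cases.

{\it Case 1.} For every $n$, almost surely, $\liminf_{N\in\Lambda_n}\beta_N/M_N=0$.

Take $\gamma_n=M_n/2$, and replace $\Lambda_n$ by an infinite subset along which $\beta_N/M_N\to0$. Since
$$\frac{\beta(p,N)}{\gamma_{N-p}}\le\frac2{\beta_p}\cdot\frac{\beta_N}{M_N},$$
Lemma \ref{L:shift} applies almost surely. By Theorem \ref{T:trans}, the first alternative holds.

{\it Case 2.} For some $n$, this lower limit is positive with positive probability.

Write $E=E_n$. All $\beta_N$ are positive, so there are $c>0$ and an event $F$ with $\bP(F)>0$ such that
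\begin{equation}\label{E:lower}
\beta_N\ge cM_N\quad\text{on } F\cap\sigma^{-N}E,\qquad\text{for all } N\ge0.
\end{equation}

{\it Claim.} The nonnegative random variables $Y_N=\ln(M_N/\beta_N)$ form a tight family.

Let $\eps>0$. By ergodicity and stationarity, we can choose $K$ and then $\eta\in(0,1)$ so that, for each $N\ge2K$, the following hold together with probability at least $1-\eps$:
\begin{itemize}
\item $\sigma^a\omega\in F$ and $\sigma^{N-b}\omega\in E$ for some $0\le a,b\le K$;
\item $X_j(\omega)\ge\eta$ for $0\le j<K$ and for $N-K\le j<N$.
\end{itemize}
For such $\omega$, (\ref{E:lower}) gives
$$\beta_N(\omega)\ge\eta^{2K}\beta_{N-a-b}(\sigma^a\omega)\ge c\,\eta^{2K}M_{N-a-b}\ge c\,\eta^{2K}M_N.$$
The finitely many $Y_N$ with $N<2K$ are finite almost surely. This proves the claim.

Choose $C$ with $\bP(Y_N>C)<1/2$ for all $N$. For any $N$ and $N'$, the event $\{Y_N\le C,\ Y_{N'}\circ\sigma^N\le C\}$ has positive probability. On it, $\beta_{N+N'}\ge e^{-2C}M_NM_{N'}$. So $e^{-2C}M_N$ is supermultiplicative. By Fekete's lemma, $\rho=\lim_NM_N^{1/N}$ satisfies
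$$\rho^N\le M_N\le e^{2C}\rho^N.$$
In particular, $\rho>0$.

Put $b_N=\beta_N/\rho^N$. Almost surely, $b_{N'}\le e^{2C}b_N$ whenever $N'\ge N$. Thus $(b_N)$ is bounded, and $\inf_Nb_N=0$ would force $b_N\to0$. In that event $Y_N\ge-\ln b_N\to\infty$, which has probability zero by the claim. So $(b_N)$ is almost surely bounded away from zero, and $T$ is similar to $\rho S$.
\end{proof}

The unilateral shift, the Dirichlet shift and all strictly cyclic shifts satisfy $\sup_n\|T^n\|/\|T^ne_0\|<\infty$. This condition is incompatible with the hypotheses of Lemma \ref{L:shift}, which suggests the following.

\begin{ques}
Does every injective unilateral weighted shift with $\sup_n\|T^n\|/\|T^ne_0\|<\infty$ have the transitive algebra property?
\end{ques}

\section{Function spaces in several variables}\label{S:several}

For $s>0$, let $\cH_s(\bB_d)$ and $\cH_s(\bD^d)$ be the Hilbert spaces with reproducing kernels
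$$(1-\la z,w\ra)^{-s}\qquad\text{and}\qquad\prod_{i=1}^d(1-z_i\overline{w}_i)^{-s},$$
respectively. On the ball, $s=1$, $d$ and $d+1$ give the Drury--Arveson, Hardy and Bergman spaces. On the polydisk, $s=1$ and $2$ give the Hardy and Bergman spaces. In all these spaces the monomials form an orthogonal basis and the coordinate functions are bounded multipliers.

\begin{thm}\label{T:several}
Let $d\ge1$ and $s>0$.
\begin{enumerate}
\item[(i)] The multiplier algebra of $\cH_s(\bB_d)$ has the transitive algebra property if and only if $s\le1$.
\item[(ii)] If $sd>1$, then the multiplier algebra of $\cH_s(\bD^d)$ does not have the transitive algebra property.
\end{enumerate}
\end{thm}

The reason for the failure is that the restriction of these spaces to a suitable complex line is a weighted Bergman space. We run the argument of Lemma \ref{L:shift} on all such lines at once.

\begin{lem}\label{L:several}
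Let $\cH=\cH_s(\bB_d)$ with $s>1$, or $\cH=\cH_s(\bD^d)$ with $sd>1$. Then the algebra $\cS$ of multiplications by polynomials is repetitive.
\end{lem}

\begin{proof}
For the ball, let $\Gamma$ be the unit sphere and $t=s$. For the polydisk, let $\Gamma$ be the torus and $t=sd$. Write $f_n$ for the homogeneous part of degree $n$ of a polynomial $f$. Let $\cF$ be the space of polynomials, and let $\cE$ consist of the functionals
$$\lambda_{n,\zeta}(M_f)=f_n(\zeta),\qquad n\ge0,\ \zeta\in\Gamma.$$
Since $\Gamma$ is bounded, $c(M_f)<\infty$.

No nonzero polynomial vanishes on $\Gamma$. So for fixed $n$, the $\lambda_{n,\zeta}$ span all linear functionals which depend only on $f_n$. For $x,y\in\cF$, the number $\la fx,y\ra$ depends only on the $f_n$ with $n\le\deg y$. Hence $[x\otimes y]\in Q$.

Let $K_N$ be the reproducing kernel of the subspace of homogeneous polynomials of degree $N$. For $\zeta\in\Gamma$ and $0\le r<1$, we have $\sum_NK_N(\zeta,\zeta)r^N=(1-r)^{-t}$. Therefore
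$$K_N(\zeta,\zeta)=a_N:=\binom{N+t-1}{N}.$$
Here $a_{N+1}/a_N\to1$, and $a_N\to\infty$ because $t>1$.

Fix $n$ and $\zeta$, and let $k_N=a_N^{-1/2}K_N(\cdot,\zeta)$. This is a unit vector in $\cF$, homogeneous of degree $N$. It satisfies $k_N(\zeta)=a_N^{1/2}$ and $\la g,k_N\ra=a_N^{-1/2}g_N(\zeta)$ for $g\in\cF$. Consequently, as $N\to\infty$,
$$[k_N\otimes k_{N+n}]=(a_N/a_{N+n})^{1/2}\lambda_{n,\zeta}\to\lambda_{n,\zeta}.$$
For $g\in\cF$ and $N>\deg g$, we have $[k_N\otimes g]=0$ and
$$[g\otimes k_{N+n}]=a_{N+n}^{-1/2}\sum_{p\le\deg g}g_p(\zeta)\,\lambda_{N+n-p,\zeta}.$$
The last functional has norm at most $a_{N+n}^{-1/2}\sum_p|g_p(\zeta)|$, which tends to zero. So (R) holds with $x^N=k_N$ and $y^N=k_{N+n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:several}]
If $0<s\le1$, then $1-(1-r)^s$ has nonnegative Taylor coefficients. So $(1-\la z,w\ra)^{-s}$ is a complete Nevanlinna--Pick kernel \cite[Chapter 7]{AM}, and Theorem \ref{T:positive} (ii) gives the positive half of (i).

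In the remaining cases, Lemma \ref{L:several} and Theorem \ref{T:trans} provide a proper transitive algebra $\cA$ containing all multiplications by polynomials. The rotations $(U_\theta f)(z)=f(e^{i\theta}z)$ form a strongly continuous unitary group on $\cH$. For a multiplier $\varphi$, the averages of $U_\theta M_\varphi U_\theta^*$ against the Fej\'er kernels are multiplications by polynomials, and they converge strongly to $M_\varphi$. Hence $\cA$ contains the whole multiplier algebra.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} E. Abakumov and A. Borichev, \emph{Shift invariant subspaces with arbitrary indices in $\ell^p$ spaces}, J. Funct. Anal. \textbf{188} (2002), 1--26.

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick interpolation and Hilbert function spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

\bibitem{APRS} A. Aleman, K.-M. Perfekt, S. Richter and C. Sundberg, \emph{Linear graph transformations on spaces of analytic functions}, J. Funct. Anal. \textbf{268} (2015), 2707--2734.

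\bibitem{ABFP} C. Apostol, H. Bercovici, C. Foia\c{s} and C. Pearcy, \emph{Invariant subspaces, dilation theory, and the structure of the predual of a dual algebra, I}, J. Funct. Anal. \textbf{63} (1985), 369--404.

\bibitem{Arv} W. B. Arveson, \emph{A density theorem for operator algebras}, Duke Math. J. \textbf{34} (1967), 635--647.

\bibitem{BDFP} H. Bercovici, R. G. Douglas, C. Foia\c{s} and C. Pearcy, \emph{Confluent operator algebras and the closability property}, J. Funct. Anal. \textbf{258} (2010), 4122--4153.

\bibitem{BFP} H. Bercovici, C. Foia\c{s} and C. Pearcy, \emph{Dual algebras with applications to invariant subspaces and dilation theory}, CBMS Regional Conf. Ser. in Math. 56, Amer. Math. Soc., 1985.

\bibitem{BW} H. Bercovici and D. Westwood, \emph{The factorization of functions in the polydisc}, Houston J. Math. \textbf{18} (1992), 1--6.

\bibitem{Bor} A. Borichev, \emph{Invariant subspaces of given index in Banach spaces of analytic functions}, J. Reine Angew. Math. \textbf{505} (1998), 23--44.

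\bibitem{Bro} S. W. Brown, \emph{Some invariant subspaces for subnormal operators}, Integral Equations Operator Theory \textbf{1} (1978), 310--333.

\bibitem{CFZ} G. Cheng, X. Fang and S. Zhu, \emph{Random weighted shifts}, J. Funct. Anal. \textbf{276} (2019), 2155--2212.

\bibitem{CGW} G. Cheng, K. Guo and K. Wang, \emph{Transitive algebras and reductive algebras on reproducing analytic Hilbert spaces}, J. Funct. Anal. \textbf{258} (2010), 4229--4250.

\bibitem{Lam} A. Lambert, \emph{Strictly cyclic operator algebras}, Pacific J. Math. \textbf{39} (1971), 717--726.

\bibitem{Lom} V. I. Lomonosov, \emph{Invariant subspaces for the family of operators which commute with a completely continuous operator}, Funct. Anal. Appl. \textbf{7} (1973), 213--214.

\bibitem{MT} V. M\"uller and Yu. Tomilov, \emph{On the AI's solution to the hyperinvariant subspace problem}, preprint, 2026, arXiv:2612.00340.

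\bibitem{Nor} E. A. Nordgren, \emph{Transitive operator algebras}, J. Math. Anal. Appl. \textbf{32} (1970), 639--643.

\bibitem{OAI} OpenAI, \emph{Backward intertwiners and a transitive commutant}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{RR} H. Radjavi and P. Rosenthal, \emph{Invariant subspaces}, Springer, 1973.

\bibitem{Ric} S. Richter, \emph{Invariant subspaces of the Dirichlet shift}, J. Reine Angew. Math. \textbf{386} (1988), 205--220.

\bibitem{Shi} A. L. Shields, \emph{Weighted shift operators and analytic function theory}, Topics in operator theory, Math. Surveys 13, Amer. Math. Soc., 1974, 49--128.

\end{thebibliography}

\end{document}
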